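\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newcommand{\cf}{{\rm cf}}
\newcommand{\pcf}{{\rm pcf}}
\newcommand{\T}{{\cal T}}
\newcommand{\proof}{\medskip\noindent{\sc Proof.} }
\newcommand{\proofof}[1]{\medskip\noindent{\sc Proof} of Theorem \ref{#1}. }
\newcommand{\done}[1]{\hfill$\square$ {\scriptsize (#1)}\bigskip}

\begin{document}

\begin{center}
{\Large\bf Pcf theory and infinitely many Woodin cardinals}

\medskip
{\footnotesize {\it Mathematics Subject Classification.}
Primary 03E04, 03E45. Secondary 03E55, 03E60.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent{\bf Theorem \ref{main1}.}
Suppose that $\kappa$ is singular of uncountable cofinality, and that
${\sf GCH}$ holds on a stationary and co-stationary subset of $\kappa$.
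Then $M_\omega^\#(Y)$ exists for every bounded $Y\subset\kappa$, there is an
inner model with $\cf(\kappa)$ many Woodin cardinals, and ${\sf AD}$ holds in
$L(\mathbb R)$.

\medskip
\noindent{\bf Theorem \ref{main2}.}
If $\alpha$ is a limit ordinal and
$2^{\aleph_0}<\aleph_{|\alpha|^+}<\cf([\aleph_\alpha]^{|\alpha|},\subset)$,
then $M_n^\#(Y)$ exists for every $n<\omega$ and every bounded
$Y\subset\aleph_{|\alpha|^+}$.

\medskip
\noindent These strengthen the two main theorems of Gitik, Schindler and
Shelah \cite{GSS}. The first has a stronger conclusion, and the second has a
weaker hypothesis. The first is proved without a core model induction. In its
place we show that, over a suitable bounded subset of $\kappa$, iteration trees
of size less than $\kappa$ have the branches that their countable hulls predict.
\end{abstract}

\section{Introduction and statements of results.}

Let $\kappa$ be a singular cardinal of uncountable cofinality. By Silver's
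theorem, ${\sf GCH}$ holds at $\kappa$ if it holds stationarily often below
$\kappa$. It is open whether it must then hold on a club. It is also open
whether Shelah's bound $\aleph_{\omega_4}$ for the power of a strong limit
$\aleph_\omega$ can be lowered to $\aleph_{\omega_1}$ (cf.~\cite{Sh}).

Counterexamples would require large cardinals. For the second problem, Gitik and
Mitchell \cite{GM} obtained a sharp for a strong cardinal, and Schindler
\cite{Sch} obtained a Woodin cardinal, assuming in addition a measurable
cardinal. Gitik, Schindler and Shelah \cite{GSS} showed that a counterexample to
either statement yields $M_n^\#$ for every $n<\omega$, and hence Projective
Determinacy. As far as we know, this has remained the best lower bound.

For the failure of $\square_\kappa$ at a singular strong limit, Steel \cite{PFA}
went beyond ${\sf PD}$ to ${\sf AD}^{L(\mathbb R)}$. His argument exploits the
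failure of covering at $\kappa^+$ for mice over subsets of $\kappa$. That route
is not available here, because the hypothesis of the next theorem is inherited
by $L[A]$ for a suitable $A\subset\kappa$.

\begin{thm}\label{main1}
Suppose that $\kappa$ is singular of uncountable cofinality, and that
$\{\alpha<\kappa\mid 2^\alpha=\alpha^+\}$ is both stationary and co-stationary.
Then the following hold.

(a) $M_\omega^\#(Y)$ exists for every bounded $Y\subset\kappa$.

(b) Every bounded $Y\subset\kappa$ belongs to an inner model of ${\sf ZFC}$ with
at least $\cf(\kappa)$ many Woodin cardinals above $\sup(Y)$.

(c) ${\sf AD}^{L(\mathbb R)}$ holds in $V$ and in every extension of $V$ by a
forcing of size less than $\kappa$.
\end{thm}

Here (a) means that there is a countably iterable active $Y$-premouse with
infinitely many Woodin cardinals below the critical point of its top extender.
Theorem 1.4 of \cite{GSS} has the same hypothesis and gives $M_n^\#(Y)$ for
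finite $n$.

Following \cite{GSS}, we write $(*)_\kappa$ if some continuous increasing
sequence $(\kappa_i\mid i<\cf(\kappa))$ of singular cardinals, cofinal in
$\kappa$, satisfies
$$\max\pcf(\{\kappa_j^+\mid j<i\})=\kappa_i^+
\quad\mbox{for all limit } i<\cf(\kappa).$$
By \cite[Theorem 1.2]{GSS}, the hypothesis of Theorem \ref{main1} refutes
$(*)_\kappa$. What we prove is the following.

\begin{thm}\label{star1}
If $\kappa$ is a singular strong limit cardinal of uncountable cofinality and
$(*)_\kappa$ fails, then (a), (b) and (c) of Theorem \ref{main1} hold.
\end{thm}

Our second main theorem concerns the other problem.

\begin{thm}\label{main2}
If $\alpha$ is a limit ordinal and
$$2^{\aleph_0}<\aleph_{|\alpha|^+}<\cf([\aleph_\alpha]^{|\alpha|},\subset),$$
then $M_n^\#(Y)$ exists for every $n<\omega$ and every bounded
$Y\subset\aleph_{|\alpha|^+}$.
\end{thm}

Theorem 1.1 of \cite{GSS} also assumes $2^{|\alpha|}<\aleph_\alpha$ and
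$2^{|\alpha|^+}<\aleph_{|\alpha|^+}$. Under these assumptions the cofinality
displayed above equals $\aleph_\alpha^{|\alpha|}$. For $\alpha=\omega$, Theorem
\ref{main2} says that $2^{\aleph_0}<\aleph_{\omega_1}<\aleph_\omega^{\aleph_0}$
implies ${\sf PD}$, whatever the value of $2^{\aleph_1}$. It follows from the
next statement.

\begin{thm}\label{star2}
If $\kappa>2^{\aleph_0}$ is singular of uncountable cofinality and $(*)_\kappa$
fails, then $M_n^\#(Y)$ exists for every $n<\omega$ and every bounded
$Y\subset\kappa$.
\end{thm}

This is asserted in \cite[Theorem 1.3]{GSS} for every singular $\kappa$ of
uncountable cofinality, but the proof there takes $\kappa$ to be a strong limit.

The main step towards Theorem \ref{star1} is Lemma \ref{terminal}. If an
iteration tree lacks the branch that its countable hulls predict, we take its
common part model as a new base. The lemma says that this can happen only
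finitely many times in succession. Over the last base, each attempt to build the
core model below $\kappa$ either succeeds, which gives $(*)_\kappa$, or produces
a Woodin cardinal that no later attempt can destroy.

Changing the base in this way, and building $K$ above the last Woodin cardinal of
a tame $K^c$, are ideas which go back to Steel \cite{CMMWC}. The descent in Lemma
\ref{terminal} is modelled on the proof of the Dodd--Jensen lemma. The use of the
covering argument to majorize functions in $\prod_i\kappa_i^+$ is due to
\cite{GSS}.

We quote core model theory and do not reprove it. Theorems \ref{main2} and
\ref{star2} use it in the setting of \cite{GSS}. Theorems \ref{main1} and
\ref{star1} use the results of \cite{JS}, \cite{MSS} and \cite[\S 3]{GSS}
relativized to tame mice. Those papers are written under stronger smallness
assumptions. We state the relativized form as Theorem \ref{K} and check the
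consequences of smallness on which their proofs depend.

Two questions are left open. We do not decide whether the hypotheses of our
theorems are consistent. We also do not obtain ${\sf AD}^{L(\mathbb R)}$ from the
hypothesis of Theorem \ref{main2}. There $\aleph_{|\alpha|^+}$ is not a strong
limit, so the $K^c$ constructions of Section 3 cannot be carried out cofinally
below it.

\section{Some pcf theory.}

The pcf theory we need can be found in \cite{AM} and \cite{Sh}. In this section
$\kappa$ is singular and $\delta=\cf(\kappa)>\omega$. A {\em $\kappa$-sequence}
is a continuous increasing sequence $(\kappa_i\mid i<\delta)$ of singular
cardinals above $\delta$ which is cofinal in $\kappa$.

The first lemma replaces \cite[Lemma 2.2]{GSS}. It avoids counting the clubs of
$\delta$, and so needs no assumption on $2^\delta$.

\begin{lemma}\label{narrow}
Let $(\kappa_i\mid i<\delta)$ be a $\kappa$-sequence, and let
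${\cal F}\subset\prod_{i<\delta}\kappa_i^+$. Suppose that

(1) $|\{g\upharpoonright i\mid g\in{\cal F}\}|\le\kappa_i^+$ for every limit
$i<\delta$, and

(2) for every $h\in\prod_{i<\delta}\kappa_i^+$ there is $g\in{\cal F}$ such that
$h(i)<g(i)$ for club many $i$.

\noindent Then $(*)_\kappa$ holds.
\end{lemma}

\proof For limit $i<\delta$, let $J_i$ be the ideal of those $B\subset i$ for
which $\pcf(\{\kappa_j^+\mid j\in B\})\subset\kappa_i^{++}$. The product
$\prod_{j<i}\kappa_j^+$ is $\kappa_i^{++}$-directed modulo $J_i$. By (1) there is
therefore $h_i\in\prod_{j<i}\kappa_j^+$ such that
$$\{j<i\mid h_i(j)\le g(j)\}\in J_i\quad\mbox{for every } g\in{\cal F}.$$
(If $i\in J_i$, then any $h_i$ will do.)

Put $h(j)=\sup_{i>j}h_i(j)$. Since $\delta<\kappa_0$, we have $h(j)<\kappa_j^+$.
By (2), choose $g\in{\cal F}$ and a club $C\subset\delta$ on which $h<g$. Then
$C\cap i\in J_i$ for every limit $i$. If $i$ is a limit point of $C$, it follows
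that
$$\max\pcf(\{\kappa_j^+\mid j\in C\cap i\})\le\kappa_i^+.$$
The reverse inequality holds because this set of cardinals is cofinal in the
singular cardinal $\kappa_i$. So $(\kappa_j\mid j\in C)$ witnesses $(*)_\kappa$.
\done{Lemma \ref{narrow}}

\begin{defn}
Let $K$ be a premouse of height $\kappa$ over a set $X\in H_\kappa$. We call $K$
{\em majorizing} if there is a $\kappa$-sequence with $\kappa_0>|X|$ such that
for every $h\in\prod_{i<\delta}\kappa_i^+$ there is $f\colon\kappa\to\kappa$ with
the following properties: $f\upharpoonright\gamma\in K$ for all $\gamma<\kappa$,
and $h(i)<f(\kappa_i)<\kappa_i^+$ for club many $i$.
\end{defn}

\begin{lemma}\label{major}
If there is a majorizing premouse of height $\kappa$, then $(*)_\kappa$ holds.
\end{lemma}

\proof For each $f\colon\kappa\to\kappa$ whose proper initial segments lie in
$K$, put $g_f(i)=f(\kappa_i)$ if $f(\kappa_i)<\kappa_i^+$, and $g_f(i)=0$
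otherwise. The family of all $g_f$ satisfies (2) of Lemma \ref{narrow}.

For limit $i$, the function $g_f\upharpoonright i$ is determined by
$f\cap(\kappa_i\times\kappa_i)$. By acceptability this set lies in
$K|\kappa_i^+$. So (1) holds as well.
\done{Lemma \ref{major}}

The argument for the next lemma is taken from \cite[\S 4]{GSS}.

\begin{lemma}\label{aleph}
Let $\alpha$ be a limit ordinal and let $\kappa=\aleph_{|\alpha|^+}$. If
$\cf([\aleph_\alpha]^{|\alpha|},\subset)>\kappa$, then $(*)_\kappa$ fails.
\end{lemma}

\proof The hypothesis implies $|\alpha|<\aleph_\alpha$. Let ${\sf a}$ be the set
of regular cardinals in $(|\alpha|,\aleph_\alpha)$. It is a progressive interval,
so $\max\pcf({\sf a})=\cf([\aleph_\alpha]^{|\alpha|},\subset)$. By the no holes
theorem, every regular cardinal in $(\aleph_\alpha,\kappa)$ belongs to
$\pcf({\sf a})$.

Suppose that $(\kappa_i\mid i<|\alpha|^+)$ witnesses $(*)_\kappa$. Passing to a
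tail, we may assume $\kappa_0>\aleph_\alpha$. The set
${\sf d}=\{\kappa_i^+\mid i<|\alpha|^+\}$ is a progressive subset of
$\pcf({\sf a})$, and $\max\pcf({\sf d})>\kappa$. By the localization theorem,
some ${\sf d}'\subset{\sf d}$ of size at most $|\alpha|$ already has
$\max\pcf({\sf d}')>\kappa$. But ${\sf d}'\subset\{\kappa_j^+\mid j<i\}$ for some
limit $i$, so $\max\pcf({\sf d}')\le\kappa_i^+$. Contradiction!
\done{Lemma \ref{aleph}}

\section{Some core model theory.}

Throughout this section, $\kappa$ is a singular strong limit cardinal of
uncountable cofinality, and $\theta$ is a sufficiently large regular cardinal.

We use the fine structure of \cite{FSIT} and \cite{Outline}. A {\em base} is a
transitive set equipped with a wellorder, and all premice are premice over some
base. A countable premouse is {\em iterable} if it is
$(k,\omega_1,\omega_1+1)$-iterable, where $k$ is its degree. A {\em mouse} is a
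premouse whose countable elementary substructures have iterable collapses.

An ordinal $\eta$ is a {\em strong cutpoint} of $P$ if no extender of $P$ with
index above $\eta$ has critical point at most $\eta$. In that case $P$ may also
be regarded as a premouse over $P|\eta$.

A premouse is {\em small} if none of its active initial segments has a top
extender whose critical point is a limit of Woodin cardinals of that segment.
Small premice are tame. In a small premouse, every Woodin cardinal and every
limit of Woodin cardinals is a strong cutpoint.

Trees are normal trees on premice or on phalanxes, with extenders close to the
models to which they are applied. We shall use the following consequence of
closeness (cf.~\cite[\S 4]{FSIT}).

\medskip
(P) \ If $P\to P'$ is a branch embedding of degree $k$ with no drop, then $P$ and
$P'$ have the same subsets of the base, and the same boldface $r\Sigma_{k+1}$
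subsets of the base.

\medskip
Let $M$ be a passive premouse of height $\eta$. A {\em $Q$-structure for} $M$ is
a premouse $Q\trianglerighteq M$ with the following properties:
\begin{itemize}
\item $\eta$ is a strong cutpoint of $Q$, $Q$ is $\eta$-sound, and
$\rho_\omega(Q)\le\eta$;
\item $Q$ is the first of its levels extending $M$ over which one can define
either a bounded subset of $\eta$ not in $M$, or a counterexample to the
Woodinness of $\eta$.
\end{itemize}
By comparison of countable hulls, at most one $Q$-structure for $M$ is a mouse.
If such a subset or counterexample is definable over a mouse
$R\trianglerighteq M$ having $\eta$ as a strong cutpoint, then the core above
$\eta$ of an initial segment of $R$ is a $Q$-structure for $M$.

For a tree $\T$ of limit length, $M(\T)$ is its common part model and
$\delta(\T)$ is the height of $M(\T)$.

\begin{defn}\label{good}
A cofinal branch $b$ of $\T$ is {\em good} if

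(1) $M_b^\T$ is a mouse,

(2) some initial segment $Q(b,\T)$ of $M_b^\T$ is a $Q$-structure for $M(\T)$,
where in case $Q(b,\T)=M_b^\T$ we require $\rho_{\deg(b)+1}(M_b^\T)\le\delta(\T)$,
and

(3) $Q(b,\T)$ is not an initial segment of $M_c^\T$ for any other cofinal branch
$c$.

\noindent The tree $\T$ is {\em locally good} if for club many countable
$Z\prec H_\theta$, the image of $\T$ under the collapse of $Z$ has a good branch.
A base $X\in H_\kappa$ is {\em terminal} if every locally good tree
$\T\in H_\kappa$ whose models are $X$-premice has a good branch.
\end{defn}

For the trees to which we apply this definition, (3) follows from (2) by the
Branch Uniqueness Theorem (cf.~\cite[\S 6]{Outline}).

\begin{lemma}\label{terminal}
Every element of $H_\kappa$ belongs to a terminal base.
\end{lemma}

\proof Suppose not. Then there are bases $X_n\in H_\kappa$ and trees
$\T_n\in H_\kappa$, for $n<\omega$, such that $\T_n$ is a locally good tree over
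$X_n$ with no good branch, and $X_{n+1}$ is $M(\T_n)$ regarded as a base.

Choose an elementary $\pi\colon H\to H_\theta$ with $H$ countable and transitive,
whose range contains these sequences and lies in each of the relevant clubs.
Bars denote preimages under $\pi$. Let $b_n$ be a good branch of $\bar\T_n$, and
put
$$M_n=M_{b_n}^{\bar\T_n},\qquad k_n=\deg(b_n),\qquad Q_n=Q(b_n,\bar\T_n).$$
Regarded as a premouse over $\bar X_{n+1}$, the structure $Q_n$ is iterable and
sound, and it projects to its base. Let $m_n$ be least such that its
$(m_n+1)$-st projectum is the base. Let $a_n$ be the $r\Sigma_{m_n+1}$ theory in
$Q_n$ of the base together with the standard parameter. Thus $a_n$ is essentially
a subset of $\bar X_{n+1}$, and it codes $Q_n$.

\medskip
{\bf Claim 1.} $a_n\notin H$.

\proof Otherwise $Q_n\in H$. Pass to an extension of $H$ by a Levy collapse which
makes $\bar\T_n$ and $Q_n$ countable. By $\Sigma^1_1$ absoluteness and (3), $b_n$
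lies in this extension, and is there the only cofinal branch whose model extends
$Q_n$. By homogeneity, $b_n\in H$. So $\pi(b_n)$ is a cofinal wellfounded branch
of $\T_n$ which satisfies (2) and (3).

If $\pi(M_n)$ were not a mouse, then by elementarity $H$ would contain a
non-iterable countable premouse, fixed by $\pi$, together with an elementary
embedding of it into $M_n$. This is impossible because $M_n$ is iterable. Hence
$\pi(b_n)$ is good, contrary to the choice of $\T_n$.
\done{Claim 1}

Write $(P,m)\trianglelefteq(R,k)$ if either $P$ is a proper initial segment of
$R$, or $P=R$ and $m\le k$. Both $Q_n$ and $M_{n+1}$ are iterable premice over
$\bar X_{n+1}$. Compare them at degrees $m_n$ and $k_{n+1}$, using any iteration
strategies. Let $(Q^*,m^*)$ and $(M^*,k^*)$ be the last models with their
degrees. Below, ``drop'' means a drop in model or in degree.

\medskip
{\bf Claim 2.} The main branch on the side of $M_{n+1}$ does not drop, and
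$(M^*,k^*)\trianglelefteq(Q^*,m^*)$. Moreover, either this inequality is strict
or the main branch on the side of $Q_n$ drops.

\proof By the comparison theorem, the only other possibility is that the main
branch on the side of $Q_n$ does not drop and
$(Q^*,m^*)\trianglelefteq(M^*,k^*)$. Then $a_n$ is $r\Sigma_{m_n+1}$ over $Q^*$,
and hence $r\Sigma_{k^*+1}$ over $M^*$.

Apply (P) backwards along the main branch on the side of $M_{n+1}$. If this
branch drops in model, then $a_n$ is definable over a proper initial segment of
one of its models, so $a_n\in M_{n+1}$. Otherwise $a_n$ is $r\Sigma_{k_{n+1}+1}$
over $M_{n+1}$. In either case we may apply (P) to a tail of $b_{n+1}$, and we
find that $a_n$ is definable over a model of $\bar\T_{n+1}$. That model belongs
to $H$, so $a_n\in H$. This contradicts Claim 1.
\done{Claim 2}

Fix an iteration strategy $\Sigma$ for $M_0$. We build a stack of trees according
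to $\Sigma$ such that, after $n$ rounds, there is a weak $k_n$-embedding of $M_n$
into an initial segment of the current model.

Given such an embedding, pull back the tail of $\Sigma$. This gives a strategy
for $M_n$, and hence one for $Q_n$ above $\delta(\bar\T_n)$. Use that strategy in
the comparison of $Q_n$ with $M_{n+1}$, and let the copy of the tree on $Q_n$ be
the next round. By Claim 2, $M_{n+1}$ embeds into $M^*\trianglelefteq Q^*$.
Composing with the copy map gives the embedding required for $n+1$.

By the last part of Claim 2, either this round drops or the passage to the image
of $(M^*,k^*)$ is a drop. So the stack has infinitely many drops, although it is
played according to $\Sigma$. Contradiction!
\done{Lemma \ref{terminal}}

For the rest of this section we fix a terminal base $X$. The word ``mouse'' now
means $X$-mouse. In particular, a mouse is countably iterable below its cutpoints
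as well as above them.

\begin{lemma}\label{iterable}
Let $P\in H_\kappa$ be a small mouse, and let $\lambda$ be a strong cutpoint of
$P$. Consider trees on $P$ above $\lambda$ in either of the following situations.

(a) $P$ is $\lambda$-sound and $\rho_\omega(P)\le\lambda$.

(b) $P$ is a $Q$-structure for a premouse $W$ of height $\Omega>\lambda$ with no
Woodin cardinal above $\lambda$, $\rho_\omega(P)=\Omega$, and the trees are based
on $W$.

\noindent Then choosing good branches is an iteration strategy for such trees of
length less than $\kappa$, and all the resulting models are mice.
\end{lemma}

\proof In both situations, every cofinal wellfounded branch $c$ of such a tree
has a $Q$-structure. In (a), and for dropping branches in (b), this is because
the branch model is sound above $\delta(\T)$ and projects below it. For
non-dropping branches in (b), either $\delta(\T)<i_c(\Omega)$ and $\delta(\T)$ is
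not Woodin in the branch model, or $\delta(\T)=i_c(\Omega)$ and the branch model
is itself a $Q$-structure. The same remarks apply to countable hulls of $P$.

Let $\T$ have been formed by choosing good branches, and let $\bar P,\bar\T$ be
the collapses of $P,\T$ in a countable hull. Fix a strategy $\Sigma$ for
$\bar P$. At each limit stage, both the branch of $\bar\T$ and the branch chosen
by $\Sigma$ have iterable $Q$-structures, so the two branches coincide. Hence
$\bar\T$ is according to $\Sigma$.

It follows that the models of $\T$ are mice and that putative one-step extensions
of $\T$ are wellfounded. If $\T$ has limit length, then $\Sigma(\bar\T)$ is good.
So $\T$ is locally good, and it has a good branch because $X$ is terminal.
\done{Lemma \ref{iterable}}

By a {\em construction} we mean a $K^c$ construction over $X$, of any ordinal
length, in which every extender that is added is robust (cf.~\cite{robust},
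\cite{JS}). We do not require maximality, so constructions may be concatenated.
The first level of a construction which is not small, if there is one, is still
tame.

\begin{fact}\label{kc} {\bf (Jensen, Steel; cf.~\cite{robust}, \cite{JS},
\cite[\S 6]{Outline})}
As long as the levels of a construction are tame, they are mice.
\end{fact}

\begin{defn}
Let $N$ be a small passive level of a construction, of height $\eta$. We call $N$
{\em full} if $\rho_\omega(R)\ge\eta$ for every small mouse $R\trianglerighteq N$
which has $\eta$ as a strong cutpoint. We call $N$ {\em Woodin-full} if no small
mouse is a $Q$-structure for $N$. The initial level, consisting of the base
alone, counts as full.
\end{defn}

A Woodin-full level is full. Suppose that a construction is continued from a full
level $N$, using only critical points above $o(N)$. By Fact \ref{kc}, as long as
its levels are small they extend $N$ and add no bounded subset of $o(N)$. If $N$
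is Woodin-full, then $o(N)$ remains Woodin in them.

Let $N\in H_\kappa$ be full. Let $\tau<\Omega<\kappa$ be regular cardinals such
that $\tau>|N|^{++}+\aleph_3$, $2^{<\tau}<\Omega$, and
$\alpha^{\aleph_0}<\Omega$ for all $\alpha<\Omega$. There are such pairs with
$\tau$ arbitrarily large below $\kappa$. Continue the construction of $N$ by the
construction $K^c_\tau$ of \cite{JS}, carried out over $N$ up to $\Omega$. If all
its levels are small, it produces a mouse $W\trianglerighteq N$ of height
$\Omega$. We call $W$ a {\em block over} $N$.

The next fact is the mini-universality of $K^c_\tau$. Its proof uses the
maximality of the construction and the absence of extenders which smallness
excludes.

\begin{fact}\label{universal} {\bf (cf.~\cite{JS}, \cite{JSSS})}
If $W$ is a block of height $\Omega$, then there is no coiteration of length
$\Omega+1$, above a strong cutpoint, between $W$ and a mouse of size less than
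$\Omega$.
\end{fact}

\begin{lemma}\label{block}
Let $W$ be a block of height $\Omega$ over a full level $N$. Then one of the
following holds.

(1) The Woodin cardinals of $W$ are cofinal in $\Omega$.

(2) There is a full level $N'$ with $N\triangleleft N'\trianglelefteq W$ which
either is Woodin-full or has a Woodin cardinal above $o(N)$.

(3) $W$ has no Woodin cardinal above $o(N)$, and some small mouse $P$ with
$\rho_\omega(P)=\Omega$ is a $Q$-structure for $W$.
\end{lemma}

\proof Assume that (1) fails. Let $\lambda<\Omega$ be the supremum of $o(N)$ and
the Woodin cardinals of $W$. It is a strong cutpoint of $W$. If $W$ is
Woodin-full, then (2) holds with $N'=W$. So let $P$ be a small mouse which is a
$Q$-structure for $W$.

We first check that $\rho_\omega(P)=\Omega$. If $W$ has a largest cardinal, then
$P=W$ and this is clear. Otherwise choose $Z\prec H_\theta$ with $P\in Z$ and
$Z\cap\Omega=\alpha\in(\lambda,\Omega)$. The collapse $\bar P$ of $P$ is a mouse
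and a $Q$-structure for $W|\alpha$. The ordinal $\alpha$ is a cardinal of $W$
which is not Woodin in $W$. By tameness, some initial segment of $W$ is a
$Q$-structure for $W|\alpha$. By uniqueness this segment is $\bar P$. Hence
$\rho_\omega(\bar P)=\alpha$, and so $\rho_\omega(P)=\Omega$.

If $\lambda=o(N)$, we have (3). Suppose that $\lambda>o(N)$, and put
$N'=W|\lambda$. Since $\lambda$ is a cardinal of $W$, $N'$ is a level of the
construction.

\medskip
{\bf Claim.} Let $R\trianglerighteq N'$ be a small $\lambda$-sound mouse which
has $\lambda$ as a strong cutpoint and satisfies $\rho_\omega(R)\le\lambda$. Then
$R\in W$.

\proof Coiterate $R$ with $W$. The coiteration is above $\lambda$. Lemma
\ref{iterable}(a) provides the branches on the side of $R$. Regard the tree on
$W$ as a tree on $P$. Then Lemma \ref{iterable}(b) provides the branches on that
side, including one at stage $\Omega$ should it be needed.

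Since $|R|<\Omega$, Fact \ref{universal} shows that the coiteration ends before
stage $\Omega$. The last model on the side of $R$ then has size less than
$\Omega$. So that side does not drop, and its last model is an initial segment of
the last model on the side of $W$. By (P), applied over $N'$, the subset of
$\lambda$ which codes $R$ belongs to $W$. Hence $R\in W$.
\done{Claim}

Any failure of fullness of $N'$ is witnessed, after taking a core, by a mouse $R$
as in the Claim. As $\lambda$ is a cardinal of $W$, every bounded subset of
$\lambda$ in $W$ lies in $N'$. So $N'$ is full.

If $\lambda$ is Woodin in $W$, the Claim also shows that $N'$ is Woodin-full.
Otherwise $\lambda$ is a limit of Woodin cardinals of $W$, and $N'$ has a Woodin
cardinal above $o(N)$. In either case (2) holds.
\done{Lemma \ref{block}}

We now state the core model theory that we quote. It consists of the existence
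theorem of Jensen and Steel \cite{JS}, and of the consequence of the covering
argument of \cite{MSS} and \cite{MS} which is proved in
\cite[Lemmas 3.12 and 3.13]{GSS}.

\begin{thm}\label{K}
Let $N\in H_\kappa$ be a full level of a construction over the terminal base $X$.
Suppose that for every admissible choice of $\tau$ and $\Omega$ the block over
$N$ exists and satisfies (3) of Lemma \ref{block}. Then the core model $K$ over
$N$ exists up to $\kappa$. Moreover, let $(\kappa_i\mid i<\cf(\kappa))$ be a
$\kappa$-sequence with $\kappa_0$ sufficiently large, and let
$h\in\prod_i\kappa_i^+$. Then there are a set $Z\supset{\rm ran}(h)$ of size less
than $\kappa_0$ and a function $f\colon\kappa\to\kappa$ such that
$f\upharpoonright\gamma\in K$ for all $\gamma<\kappa$, and
$f(\kappa_i)=\sup(Z\cap\kappa_i^+)$ for club many $i$. In particular, $K$ is
majorizing.
\end{thm}

The sources assume that there is no inner model with a Woodin cardinal, or, in
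\cite{GSS}, that some $M_{n+1}^\#$ does not exist. We use their proofs above a
cutpoint of a tame mouse, in the manner of \cite{CMMWC}. (For another relativized
use of \cite{JS}, see \cite{Schl}.) Thus ``mouse'' is read as ``small $X$-mouse
extending $N$'', and all trees are above $o(N)$. The anti-large cardinal
hypothesis enters those proofs through three consequences, each of which holds
here.

\medskip
(i) {\em $K^c_\tau$ reaches height $\Omega$, is countably iterable, and has no
Woodin cardinal above the base.} This is Fact \ref{kc} together with (3).

\medskip
(ii) {\em $\Omega$ is not Woodin in the stack of mice over $K^c_\tau$.} The mouse
$P$ given by (3) is sound and projects to $\Omega$, so it is a level of the
stack. A counterexample to the Woodinness of $\Omega$ is definable over it.

\medskip
(iii) {\em The iterability of the mice and phalanxes which occur reduces to that
of their countable hulls.} In the sources, a countable tree on such a hull is
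continued by embedding its models into levels of $K^c$, or into iterates of a
phalanx already known to be iterable. By Fact \ref{kc} and induction, these
targets are mice. By (i) and (ii), the branches so obtained have $Q$-structures.
They are therefore good. As in Lemma \ref{iterable}, the original tree is locally
good, and terminality gives it a good branch, whose model is again a mouse.

\medskip
Only trees in $H_\kappa$ are needed. The construction of $K|\tau$ uses structures
of size at most $2^\Omega<\kappa$. The function $f$ is obtained in
\cite[Lemma 3.13]{GSS} by running the covering argument separately for each
$K|\kappa_i$. Since $\kappa$ is a strong limit, countably closed hulls suffice.

\section{The proofs of the main results.}

\proofof{star1}
Put $\delta=\cf(\kappa)$, and let $Y\subset\kappa$ be bounded. By Lemma
\ref{terminal}, fix a terminal base $X$ with $Y\in X$. We shall find an active
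$X$-mouse with infinitely many Woodin cardinals below its top critical point, and
an inner model over $X$ with at least $\delta$ many Woodin cardinals.

There are two cases in which this is immediate. Suppose first that some
construction over $X$ reaches a level which is not small. The first such level is
a mouse, by Fact \ref{kc}, and its top critical point is a limit of Woodin
cardinals. Iterating its top extender through the ordinals leaves an inner model
with a proper class of Woodin cardinals.

Suppose next that some block of height $\Omega>\delta$ satisfies (1) of Lemma
\ref{block}. As $\Omega$ is regular, the block has an active level with at least
$\delta$ many Woodin cardinals below its top critical point. Again we iterate the
top extender through the ordinals.

Assume from now on that neither case occurs. We build a single construction with
full levels $N_\alpha\in H_\kappa$, for $\alpha<\delta$, such that all extenders
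added after $N_\alpha$ have critical points above $o(N_\alpha)$. We start from
the base. If necessary we first enlarge $Y$ so that $|X|\ge\delta$, which ensures
that all blocks have height above $\delta$.

Suppose that $N_\alpha$ is given. If every block over $N_\alpha$ satisfied (3) of
Lemma \ref{block}, then Theorem \ref{K} and Lemma \ref{major} would give
$(*)_\kappa$. So some block satisfies (2). Let $N_{\alpha+1}$ be the level $N'$
which it provides, and keep the construction up to that level.

For limit $\beta<\delta$, concatenate the constructions obtained so far. By
fullness, the resulting level is $N_\beta=\bigcup_{\alpha<\beta}N_\alpha$. It
belongs to $H_\kappa$ because $\beta<\cf(\kappa)$. To see that it is full, let
$R\trianglerighteq N_\beta$ be a small mouse with strong cutpoint $o(N_\beta)$,
and suppose that $\rho_\omega(R)<o(N_\beta)$. Then $\rho_\omega(R)<o(N_\alpha)$
for some $\alpha<\beta$, and $o(N_\alpha)$ is a strong cutpoint of $R$. This
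contradicts the fullness of $N_\alpha$.

Put $N_\delta=\bigcup_{\alpha<\delta}N_\alpha$, and continue the construction
through all the ordinals without adding extenders. Its levels are small mice. By
fullness, none of them projects below any $o(N_\alpha)$, so the output is
$L[N_\delta]$. For each $\alpha<\delta$, clause (2) of Lemma \ref{block} gives a
cardinal in the interval $(o(N_\alpha),o(N_{\alpha+1})]$ which remains Woodin in
all later levels. Thus $L[N_\delta]$ has at least $\delta$ many Woodin cardinals.
Since $\delta>\omega$, it also has an active level with infinitely many Woodin
cardinals below its top critical point, and this level is a mouse.

In every case we have (b). We also have $M_\omega^\#(X)$. The fully backgrounded
construction over $Y$ inside this mouse yields $M_\omega^\#(Y)$
(cf.~\cite[\S\S 11, 12]{FSIT}, \cite{many}). This proves (a).

For (c), let $\mathbb P$ be a forcing on an infinite cardinal $\mu<\kappa$, and
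let $G$ be $\mathbb P$-generic over $V$. As $\kappa$ is a strong limit, some
bounded $Y\subset\kappa$ codes $H_{\mu^+}$. Let $M$ be the inner model given by
(b) for $Y$. Then $M[G]$ and $V[G]$ have the same reals. Since $\mathbb P$ is
small relative to the Woodin cardinals of $M$ above $\sup(Y)$, the model $M[G]$
has infinitely many Woodin cardinals with a measurable cardinal above them. By
Woodin's theorem (cf.~\cite{Neeman}), ${\sf AD}$ holds in
$L(\mathbb R)^{M[G]}=L(\mathbb R)^{V[G]}$.
\done{Theorem \ref{star1}}

\proofof{main1}
As $2^\alpha=\alpha^+$ for cofinally many $\alpha<\kappa$, the cardinal $\kappa$
is a strong limit. By \cite[Theorem 1.2]{GSS}, $(*)_\kappa$ implies that ${\sf GCH}$
either holds on a club in $\kappa$ or fails on a club in $\kappa$. So
$(*)_\kappa$ fails, and Theorem \ref{star1} applies.
\done{Theorem \ref{main1}}

\proofof{star2}
This proof does not use Section 3. Put $\delta=\cf(\kappa)$, and let
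$\eta<\kappa$. A $\kappa$-sequence which starts above $\eta+\delta^+$ does not
witness $(*)_\kappa$. Hence there is a set ${\sf d}$ of regular cardinals,
bounded in $\kappa$, with
$$|{\sf d}|<\delta,\qquad \min({\sf d})>\eta+\delta^+,\qquad
\max\pcf({\sf d})>\sup({\sf d})^+.$$
So no inner model which satisfies ${\sf GCH}$ above $\eta$ contains functions
whose restrictions to ${\sf d}$ are cofinal in $\prod{\sf d}$.

The existence of these sets and the inequality $2^{\aleph_0}<\kappa$ are all that
is used in the first part of the proof of \cite[Theorem 1.1]{GSS}, which we
recall. By Jensen's covering lemma, $H_\kappa$ is closed under sharps. Suppose
that it is closed under $M_n^\#$, and that $Y$ is a bounded subset of $\kappa$,
with $\sup(Y)$ least, for which $M_{n+1}^\#(Y)$ does not exist. By
\cite[Theorem 5.3]{SW}, every element of $H_\kappa$ belongs to an
$(n,Y)$-suitable coarse premouse in the sense of \cite{GSS}. The local core
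models over $Y$ of these coarse premice then stabilize to a premouse $K(Y)$ of
height $\kappa$. This is \cite[Theorem 3.9]{GSS} if $\sup(Y)\le\aleph_1$, and
\cite[Theorem 3.11]{GSS} otherwise.

Fix a $\kappa$-sequence with $\kappa_0>\sup(Y)+\delta$, and let
$h\in\prod_i\kappa_i^+$. Apply \cite[Lemma 3.13]{GSS} to $H_\kappa$ with a
constant for each $h(i)$. It provides an elementary substructure $Z$ of size less
than $\kappa_0$, and a function $f\colon\kappa\to\kappa$ with all proper initial
segments in $K(Y)$, such that $f(\kappa_i)=\sup(Z\cap\kappa_i^+)$ for club many
$i$. For these $i$ we have $h(i)<f(\kappa_i)<\kappa_i^+$.

Thus $K(Y)$ is majorizing, and Lemma \ref{major} gives $(*)_\kappa$.
Contradiction!
\done{Theorem \ref{star2}}

\proofof{main2}
Put $\kappa=\aleph_{|\alpha|^+}$. By Lemma \ref{aleph}, $(*)_\kappa$ fails. Since
$\kappa>2^{\aleph_0}$, Theorem \ref{star2} applies.
\done{Theorem \ref{main2}}

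\end{document}
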